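\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\LARGE\bf K-amenability of quantum HNN extensions\\[1mm] by a rank one perturbation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Fima's theorem that HNN extensions of amenable discrete quantum groups are $K$-amenable. It uses one GNS representation, one rank one perturbation and one induction. Neither the reduced HNN extension nor the Julg--Valette operator has to be constructed.
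\end{abstract}

\section{Introduction}

Cuntz \cite{Cu83} called a discrete group $K$-amenable when the $K$-homology class of its trivial representation comes from the reduced $C^*$-algebra, and he showed that free groups have this property. Julg and Valette \cite{JV84} obtained it for groups acting on a tree with amenable stabilizers, by means of an operator which matches the vertices of the tree with its edges. Pimsner \cite{Pi86} allowed $K$-amenable stabilizers. Julg returned to the subject in \cite{Ju13}, and in a 2026 preprint, cited in \cite{Va26}, which we have not seen.

For discrete quantum groups, Vergnioux \cite{Ve04} adapted the Julg--Valette method to amalgamated free products. Fima \cite{Fi13} then defined HNN extensions, building on work of Ueda \cite{Ue05} and of Fima and Vaes \cite{FV12}, and proved that they are $K$-amenable when the initial quantum group is amenable. More general results followed. Fima and Freslon \cite{FF14} treated graphs of amenable quantum groups. Hasegawa \cite{Ha15} and Fima and Germain \cite{FG20} proved that full and reduced amalgamated free products of $C^*$-algebras are $\KK$-equivalent, which covers HNN extensions by \cite{Ue08}. Graphs of $K$-amenable quantum groups were handled in \cite{FG18}.

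The proofs in \cite{Ve04,Fi13,FF14,Ha15,FG20} share one plan. The reduced algebra is first built on a Hilbert module of Fock type. Inner products of reduced words are then compared in the vertex and edge representations, in order to define a Julg--Valette operator. Finally, one computes the commutators of this operator with the generators and deforms the resulting Fredholm module.

Our purpose is to prove the theorem of \cite{Fi13} with the deformation alone. The idea is visible for a group $\Gamma=\langle \Lambda,t\,:\,tgt^{-1}=\theta(g),\ g\in\Sigma\rangle$. Add a fixed point $*$ to the $\Gamma$-set $\Gamma/\Sigma$. Keep the action of $\Lambda$, and change that of $t$ by inserting $*$ between $\Sigma$ and $t\Sigma$. The new $\Gamma$-set is $\Gamma/\Lambda$. On $\ell^2$, the change is a rank one perturbation of $t$ which can be switched off continuously.

In the quantum case we \emph{define} the vertex representation by this perturbation. The Fredholm operator is then a coordinate projection, and its commutators are compact by construction. It remains to identify a single vector state, which takes one induction on the length of a word. The same induction shows that reduced words have zero expectation, and this is why no Fock module is needed.

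The homotopy we use is that of \cite[Section 5]{Fi13}, which descends from \cite{Cu83,Ve04}, and the Fredholm module we end with is the one of \cite{Fi13}. Hasegawa \cite{Ha15}, in a later step of his proof, also recognizes a deformed representation as reduced from its coefficients on a cyclic subspace. The behaviour of reduced words under the comultiplication is used in \cite{Ve04,Fi13} to compute Haar states. What we add is the reversal of the order of the argument and the induction of Lemma \ref{key}. We use no result of \cite{Fi13}.

Section 2 collects notation and the general facts that we quote. Section 3 recalls the definition of the HNN extension, and the theorem is proved in Section 4.

\section{Preliminaries}

As in \cite{Fi13}, $C^*$-algebras are unital and separable. Morphisms are unital, scalar products are linear in the second variable, and $\odot$ is the algebraic tensor product.

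We refer to \cite{Wo95} for compact quantum groups. Given one, $\G=(C(\G),\Delta)$, let $\cC(\G)$ be the dense Hopf $*$-algebra spanned by the coefficients of its finite dimensional unitary representations, and let $\eps$ be the counit. The enveloping $C^*$-algebra of $\cC(\G)$ is $C_{\max}(\G)$. Its completion in the GNS representation of the Haar state is $C_{\rm red}(\G)$, on which the Haar state is faithful. We regard $\cC(\G)$ as a subalgebra of both, and write $\lambda:C_{\max}(\G)\to C_{\rm red}(\G)$ for the canonical surjection.

\begin{definition}
The discrete dual of $\G$ is \textit{amenable} if $\lambda$ is injective. It is \textit{$K$-amenable} if $[\eps]=\lambda^*(\alpha)$ in $\KK(C_{\max}(\G),\C)$ for some $\alpha\in\KK(C_{\rm red}(\G),\C)$.
\end{definition}

Amenability is equivalent to the boundedness of $\eps$ on $C_{\rm red}(\G)$ \cite[Theorem 3.6]{BMT01}. We also need the following general fact on quantum subgroups, which is \cite[Proposition 2.2]{Ve04} together with the description of the expectation given in its proof.

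\begin{proposition}[Vergnioux]\label{expectation}
Let $D\subset C_{\rm red}(\G)$ be a Woronowicz $C^*$-subalgebra. Then $D$ is reduced, and there is a conditional expectation $E_D:C_{\rm red}(\G)\to D$ which kills the coefficients of every irreducible representation of $\G$ that is not a representation of $D$. On $\cC(\G)$ one has
\begin{equation}\label{invariance}
\Delta\circ E_D=(E_D\ot\id)\circ\Delta=(\id\ot E_D)\circ\Delta.
\end{equation}
\end{proposition}

A \textit{Fredholm module} over a $C^*$-algebra $C$ is a triple $(\pi_+,\pi_-,F)$, where $\pi_\pm$ are representations of $C$ on separable Hilbert spaces $H_\pm$, the operator $F:H_+\to H_-$ is unitary modulo compact operators, and $F\pi_+(x)-\pi_-(x)F$ is compact for all $x\in C$. It has a class in $\KK(C,\C)$, which is zero if $F$ is a unitary intertwiner. The class is constant along a path of Fredholm modules in which $\pi_-$ and $F$ are fixed and each $\pi_+(x)$ varies continuously in norm.

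\section{HNN extensions of compact quantum groups}\label{HNN}

Let $\G_A=(A,\Delta)$ be a reduced compact quantum group with amenable dual. Let $B\subset A$ be a Woronowicz $C^*$-subalgebra and $\theta:B\to A$ an injective morphism intertwining the comultiplications. Put $\cA=\cC(\G_A)$, $B_1=B$ and $B_{-1}=\theta(B)$. The counit is bounded on $A$, hence on $B$, so both algebras are maximal as well as reduced.

Let $P_m$ be the universal $C^*$-algebra generated by $A$ and a unitary $w$ with
$$wbw^*=\theta(b)\qquad(b\in B).$$
The map $A\to P_m$ is injective. Indeed, let $\nu$ be the universal representation of $A$. Since states extend from subalgebras, both $\nu|_B$ and $\nu\circ\theta$ contain every cyclic representation of $B$. They therefore become unitarily equivalent when $\nu$ is replaced by a large enough multiple, and this gives a representation of $P_m$ which is faithful on $A$.

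By universality, $\Delta$ and $\eps$ extend to $P_m$ with $\Delta(w)=w\ot w$ and $\eps(w)=1$. The $*$-algebra $\cP$ generated by $\cA$ and $w$ is dense, and it is spanned by the coefficients of tensor products of $w$, $w^*$ and unitary representations of $\G_A$. Hence $\G=(P_m,\Delta)$ is a compact quantum group with $\cC(\G)=\cP$ (see \cite{Wa95,BMT01}). Every representation of $\cP$ extends to $A$, hence to $P_m$, so $P_m=C_{\max}(\G)$.

\begin{definition}[Fima]
The \textit{HNN extension} associated with $(A,B,\theta)$ is the discrete dual of $\G$.
\end{definition}

Write $P=C_{\rm red}(\G)$. The Haar state of $\G$ restricts to that of $\G_A$, which is faithful. So $\lambda$ is injective on $A$, and we also regard $A$ as a subalgebra of $P$. Proposition \ref{expectation} provides conditional expectations $E_A:P\to A$ and $E_s:P\to B_s$ for $s=\pm1$. They preserve $\cP$, and
\begin{equation}\label{relations}
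E_s\circ E_A=E_s,\qquad E_1(w^*xw)=w^*E_{-1}(x)w\quad(x\in\cP).
\end{equation}
Both identities are clear on the coefficients of an irreducible representation. For the second, note that $u\mapsto w^*\ot u\ot w$ permutes the irreducible representations and carries those of $B_{-1}$ onto those of $B_1$.

A \textit{word of length} $n\geq1$ is a product
$$x=a_0w^{s_1}a_1\cdots a_{n-1}w^{s_n}a_n,\qquad a_i\in\cA,\ s_i=\pm1.$$
It is \textit{reduced} if $E_{s_i}(a_i)=0$ for each $1\leq i<n$ such that $s_{i+1}=-s_i$. Let $\cR_n$ be the linear span of the reduced words of length $n$.

\begin{lemma}\label{words}
One has $\cP=\cA+\sum_{n\geq1}\cR_n$ and $\Delta(\cR_n)\subset\cP\odot\cR_n$.
\end{lemma}

\begin{proof}
In a word, write $a_i=(a_i-E_{s_i}(a_i))+E_{s_i}(a_i)$ whenever $s_{i+1}=-s_i$, and expand. One term is reduced. Each of the others contains a factor $w^sE_s(a)w^{-s}\in\cA$, so it is a shorter word or lies in $\cA$. The first claim follows by induction. The second holds because $\Delta(w)=w\ot w$ and, by \eqref{invariance}, $\Delta$ maps $\cA\cap\ker E_s$ into $\cA\odot(\cA\cap\ker E_s)$.
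\end{proof}

\section{K-amenability}

We keep the notation of Section \ref{HNN}.

\begin{theorem}[Fima]\label{main}
Every HNN extension of an amenable discrete quantum group is $K$-amenable.
\end{theorem}

\begin{proof}
By amenability, $\eps\circ E_1$ and $\eps\circ E_A$ are states on $P$. Let $(K,\rho,\eta_1)$ be the GNS construction of $\eps\circ E_1$ and put $\eta_{-1}=\rho(w)\eta_1$. By \eqref{relations}, for $s=\pm1$ and $x\in\cP$,
\begin{equation}\label{eta}
\rho(w^s)\eta_s=\eta_{-s},\qquad\langle\eta_s,\rho(x)\eta_s\rangle=\eps(E_s(x)).
\end{equation}
Since $\eps\circ E_1$ is multiplicative on $B$, we have $\rho(b)\eta_1=\eps(b)\eta_1$ for $b\in B$.

Let $H=K\oplus\C\Omega$, with $\Omega$ a unit vector, and let $\sigma_0=(\rho\circ\lambda)\oplus\eps$, a representation of $P_m$ on $H$. The algebra $B$ acts on $\eta_1-\Omega$ through $\eps$, so the projection $q$ onto $\C(\eta_1-\Omega)$ commutes with $\sigma_0(B)$. So do the unitaries $v_t=1+(e^{i\pi t}-1)q$. By the universal property, there are representations $\sigma_t$ of $P_m$ on $H$, for $t\in[0,1]$, with
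$$\sigma_t(a)=\sigma_0(a)\quad(a\in A),\qquad\sigma_t(w)=\sigma_0(w)v_t.$$
We shall show that $\sigma:=\sigma_1$ factors through $P$.

The unitary $v_1=1-2q$ exchanges $\eta_1$ and $\Omega$ and fixes the vectors orthogonal to both. Since $\sigma(w)=\sigma_0(w)v_1$ and $\sigma(w^*)=v_1\sigma_0(w^*)$, we get, for $s=\pm1$,
\begin{equation}\label{rules}
\sigma(w^s)\Omega=\rho(w^s)\eta_s,\qquad\sigma(w^s)\zeta=\rho(w^s)\zeta\quad\text{if }\zeta\in K\text{ and }\zeta\perp\eta_s.
\end{equation}
Let $\omega=\langle\Omega,\sigma(\,\cdot\,)\Omega\rangle$. As $\sigma(a)\Omega=\eps(a)\Omega$ for $a\in A$, we have $\omega|_A=\eps$.

\begin{lemma}\label{key}
For every $n\geq1$:
\begin{enumerate}
\item if $x=a_0w^{s_1}\cdots a_{n-1}w^{s_n}$ is reduced, then $\sigma(x)\Omega=\rho(x)\eta_{s_n}$;
\item $\omega$ and $E_A$ vanish on $\cR_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that both assertions hold for all lengths smaller than $n$.

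$1.$ Since $\sigma(a_0)=\rho(a_0)$ on $K$, we may take $a_0=1$. The case $n=1$ is in \eqref{rules}. For $n\geq2$, write $x=w^ryw^s$ with $r=s_1$ and $s=s_n$. The word $yw^s$ is reduced of length $n-1$, so
$$\zeta:=\sigma(yw^s)\Omega=\rho(yw^s)\eta_s=\rho(y)\eta_{-s}.$$
By \eqref{rules}, it is enough to check that $\zeta\perp\eta_r$. Now \eqref{eta} gives
$$\langle\eta_r,\zeta\rangle=\begin{cases}\eps(E_r(yw^s))&\text{if }r=s,\\ \eps(E_r(y))&\text{if }r=-s.\end{cases}$$
If $n=2$ and $r=-s$, then $E_r(y)=E_{s_1}(a_1)=0$ because $x$ is reduced. In every other case, $E_r=E_r\circ E_A$ is applied to a reduced word of length $n-1$ or $n-2$, and the result is $0$ by the induction hypothesis.

$2.$ By assertion 1 and the relation $\sigma(a_n)\Omega=\eps(a_n)\Omega$, we have $\sigma(\cR_n)\Omega\subset K$. Thus $\omega(\cR_n)=0$. For $x\in\cR_n$, using in turn $\omega|_A=\eps$, \eqref{invariance} and Lemma \ref{words},
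$$E_A(x)=(\id\ot\omega)\Delta(E_A(x))=(E_A\ot\omega)\Delta(x)=0.\qedhere$$
\end{proof}

\textit{Conclusion of the proof of Theorem \ref{main}.} By Lemmas \ref{words} and \ref{key}, the states $\omega$ and $\eps\circ E_A\circ\lambda$ agree on $\cP$, hence on $P_m$.

The vector $\Omega$ is cyclic for $\sigma$. Indeed, $L=\overline{\sigma(P_m)\Omega}$ contains $\Omega$ and $\eta_1=\sigma(w^*)\Omega$, so it contains the range of $q$ and is invariant under $v_1$. It is then invariant under $\sigma_0(P_m)$, and so contains $\overline{\sigma_0(P_m)\eta_1}=K$.

Therefore $\sigma$ is the GNS representation of $\eps\circ E_A\circ\lambda$. In particular $\sigma=\tau\circ\lambda$ for a representation $\tau$ of $P$.

For all $x\in P_m$, the operator $\sigma_t(x)-\sigma_0(x)$ is compact and depends continuously on $t$ in norm, because this is so for the generators. Let $F:H\to K$ be the orthogonal projection. It is unitary modulo compact operators and intertwines $\sigma_0$ with $\rho\circ\lambda$. Hence
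$$(\sigma_t,\ \rho\circ\lambda,\ F),\qquad t\in[0,1],$$
is a homotopy of Fredholm modules over $P_m$. At $t=0$ it is the direct sum of $(\rho\circ\lambda,\rho\circ\lambda,1)$ and $(\eps,0,0)$, so its class is $[\eps]$. At $t=1$ it is the pull-back by $\lambda$ of $(\tau,\rho,F)$, which is a Fredholm module over $P$ since $\lambda$ is onto. The class $\alpha\in\KK(P,\C)$ of this last module satisfies $\lambda^*(\alpha)=[\eps]$.
\end{proof}

\begin{remark}
Two constructions of \cite{Fi13} come out of Lemma \ref{key}. By assertion 1, the projection $F$ sends $\sigma(x)\Omega$ to $\rho(x)\eta_1$ or to $\rho(xw)\eta_1$, according as the reduced word $x$ ends with $w$ or with $w^*$. So $F$ is the Julg--Valette operator of that paper. Assertion 2 is the quantum form of Britton's lemma. It shows that the Haar state of $\G$ vanishes on reduced words, which is the formula of \cite[Theorem 4.1]{Fi13}.
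\end{remark}

\begin{thebibliography}{BMT01}

\bibitem[BMT01]{BMT01} E. B\'edos, G. J. Murphy and L. Tuset, Co-amenability of compact quantum groups, \textit{J. Geom. Phys.} 40 (2001).

\bibitem[Cu83]{Cu83} J. Cuntz, $K$-theoretic amenability for discrete groups, \textit{J. Reine Angew. Math.} 344 (1983), 180--195.

\bibitem[Fi13]{Fi13} P. Fima, $K$-amenability of HNN extensions of amenable discrete quantum groups, \textit{J. Funct. Anal.} 265 (2013). Numbering as in arXiv:1204.3477.

\bibitem[FF14]{FF14} P. Fima and A. Freslon, Graphs of quantum groups and $K$-amenability, \textit{Adv. Math.} 260 (2014); arXiv:1307.5609.

\bibitem[FG18]{FG18} P. Fima and E. Germain, The KK-theory of fundamental $C^*$-algebras, \textit{Trans. Amer. Math. Soc.} 370 (2018); arXiv:1612.08558.

\bibitem[FG20]{FG20} P. Fima and E. Germain, The KK-theory of amalgamated free products, \textit{Adv. Math.} 369 (2020); arXiv:1510.02418.

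\bibitem[FV12]{FV12} P. Fima and S. Vaes, HNN extensions and unique group measure space decomposition of II$_1$ factors, \textit{Trans. Amer. Math. Soc.} 364 (2012); arXiv:1005.5002.

\bibitem[Ha15]{Ha15} K. Hasegawa, KK-equivalence for amalgamated free product $C^*$-algebras, arXiv:1510.02061.

\bibitem[Ju13]{Ju13} P. Julg, A new look at the Julg--Valette homotopy for groups acting on trees, arXiv:1310.6941.

\bibitem[JV84]{JV84} P. Julg and A. Valette, $K$-theoretic amenability for $SL_2(\mathbb{Q}_p)$, and the action on the associated tree, \textit{J. Funct. Anal.} 58 (1984), 194--215.

\bibitem[Pi86]{Pi86} M. Pimsner, KK-groups of crossed products by groups acting on trees, \textit{Invent. Math.} 86 (1986).

\bibitem[Ue05]{Ue05} Y. Ueda, HNN extensions of von Neumann algebras, \textit{J. Funct. Anal.} 225 (2005); arXiv:math/0312439.

\bibitem[Ue08]{Ue08} Y. Ueda, Remarks on HNN extensions in operator algebras, \textit{Illinois J. Math.} 52 (2008).

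\bibitem[Va26]{Va26} A. Valette, The Baum--Connes conjecture: a concise course, arXiv:2610.01802.

\bibitem[Ve04]{Ve04} R. Vergnioux, $K$-amenability for amalgamated free products of amenable discrete quantum groups, \textit{J. Funct. Anal.} 212 (2004). Numbering as in arXiv:2006.02126.

\bibitem[Wa95]{Wa95} S. Wang, Free products of compact quantum groups, \textit{Comm. Math. Phys.} 167 (1995).

\bibitem[Wo95]{Wo95} S. L. Woronowicz, Compact quantum groups, in \textit{Sym\'etries quantiques (Les Houches, 1995)}, North-Holland, 1998.

\end{thebibliography}

\end{document}
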